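\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem*{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cH}{\mathcal H}
\newcommand{\cD}{\mathcal D}
\newcommand{\cR}{\mathcal R}
\newcommand{\cK}{\mathcal K}
\newcommand{\cT}{\mathcal T}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}

\title{The First Branching Time of Branching Brownian Motion\\ Surviving in a Poissonian Trap Field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
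We condition a branching Brownian motion in $\R^d$, $d\ge2$, to avoid a uniform Poissonian field of hard traps until time $t$, under the annealed law. \"Oz and Engl\"ander proved that its first branching time is $t-o(t)$. We locate this time up to an error $O(\log t)$ in all dimensions $d\geq2$. For $d\ge3$ and finite offspring variance we locate it up to a tight error, which is optimal: it equals
\[t-\frac{R_t}{\sqrt{2\beta m}}+\frac{d-4}{4\beta m}\log R_t+O(1).\]
Here $\beta$ is the branching rate, $m+1$ is the offspring mean, and $R_t\asymp t^{1/(d+2)}$ is the Donsker--Varadhan radius. In this case we also determine, up to bounded factors, the population size at all times and the ratio of the survival probability to that of a single Brownian particle.

\medskip\noindent\emph{Keywords:} Branching Brownian motion, Poissonian traps, optimal survival strategy, logarithmic correction, free boundary.

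\noindent\emph{MSC 2020:} 60J80, 60K37, 35R35.
\end{abstract}

\section{Introduction}

A branching Brownian motion (BBM) that must keep all of its particles away from a field of traps does best by postponing its branching. The cost of survival was computed on the exponential scale in \cite{E,EH,O,OCE}, and the conditioned process was studied in \cite{EH,OE}. In this paper we ask exactly how long the branching is postponed. The model has two independent ingredients.

\medskip
{\bf 1. Branching Brownian motion.} Under $P$, the process $Z$ starts from one particle at the origin of $\R^d$, $d\ge2$. Particles move as independent Brownian motions and branch at rate $\beta>0$ with offspring law $(p_k)$. We assume throughout that $p_0=p_1=0$ and $m:=\sum kp_k-1<\infty$. We write $|Z(s)|$ for the population size, $\tau$ for the first branching time, and $c_*:=\sqrt{2\beta m}$ for the speed of $Z$.

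\medskip
{\bf 2. Trap field.} Under $\mathbb P$ (with expectation $\E$), $\Pi$ is a Poisson point process of constant intensity $v>0$. The trap field $K$ is the union of the closed balls of radius $r>0$ centered at its points. Let $\mathsf S_t$ be the event that no particle meets $K$ by time $t$, and put
\[\mathbf P_t:=(\E\times P)(\,\cdot\mid\mathsf S_t).\]

The result that we sharpen is the following.

\begin{thma}[Suppression of branching, {\cite[Theorem 1]{OE}}]
For every $0<\varepsilon<1$, we have $\mathbf P_t(|Z((1-\varepsilon)t)|=1)\to1$ as $t\to\infty$.
\end{thma}

Let $\omega_d$ be the volume of the unit ball and $\lambda_d$ the principal Dirichlet eigenvalue of $-\frac12\Delta$ in it. A single surviving Brownian particle lives in a clearing that is close to a ball of radius
\[R_t:=\Big(\frac{2\lambda_dt}{dv\omega_d}\Big)^{1/(d+2)},\]
the minimizer of $v\omega_d\rho^d+t\lambda_d\rho^{-2}$; see \cite{DV,S,P}. One therefore expects the initial particle of $Z$ to go to the center of this ball, and to start branching when there is just too little time left for its descendants to reach the wall. For a free BBM the time needed is governed by the next result.

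\begin{thmb}[Maximal displacement, \cite{M} for $p_2=1$, {\cite[Theorem 2.3]{BG}} in general]
Suppose that $\sum k^2p_k<\infty$, and let $M_n$ be the largest norm of a particle alive at time $n\in\mathbb N$. Then the sequence $M_n-c_*n-\frac{d-4}{2c_*}\log n$ is tight.
\end{thmb}

The difficulty is that a BBM detects a single trap, so the wall has to be located with great precision. The confinement theorems \cite{S,P}, and the lattice results \cite{BC,DFSX} on the emptiness of the ball, allow errors of the size of a power of $R_t$. Most of our work goes into reducing this error.

Several ideas are borrowed. Coarse graining followed by the Faber--Krahn inequality goes back to \cite{DV,S}, and local switching of the environment is used in \cite{DFSX}. The comparison with harmonic replacements and the analysis of blow-up limits come from free boundary theory \cite{AC,DS,V}. Moving all points by a diffeomorphism is the device behind the loop equations of \cite{J}. Lemma~\ref{exit} is in the spirit of \cite{DH}. Delayed first branching of a BBM with an atypically small maximum was studied in \cite{CHM}.

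Section~\ref{results} states the results. Section~\ref{clearing} presents the central proposition on the clearing together with the tools for its proof, which is given in Section~\ref{proofprop}. Section~\ref{hitting} treats the time at which a BBM hits the wall. The main theorems are proved in Section~\ref{proofs}, and Section~\ref{cors} contains corollaries on the population size and the survival probability.

\section{Results}\label{results}

Let $T_\rho$ be the first time at which a particle of the free BBM leaves $B(0,\rho)$, and let $\theta(\rho)$ be its median. It is classical that $\theta(\rho)\sim\rho/c_*$ as $\rho\to\infty$ \cite{B}.

\begin{theorem}[First branching time; $d\ge2$]\label{thm1}
There is a constant $C$ such that
\[\lim_{t\to\infty}\mathbf P_t\big(|t-\tau-\theta(R_t)|\le C\log t\big)=1.\]
If $\sum k^2p_k<\infty$, then $\theta(R_t)$ may be replaced by $R_t/c_*$.
\end{theorem}

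\begin{theorem}[First branching time up to a tight error; $d\ge3$]\label{thm2}
Let $d\ge3$ and $\sum k^2p_k<\infty$. Put
\[s_t:=\frac{R_t}{\sqrt{2\beta m}}-\frac{d-4}{4\beta m}\log R_t.\]
There is a constant $C$ such that for all $j\ge0$,
\[\limsup_{t\to\infty}\mathbf P_t\big(|t-\tau-s_t|>j\big)\le Ce^{-\beta j/2}.\]
\end{theorem}

\begin{remark}
Let $j_t\to\infty$ arbitrarily slowly. Theorem~\ref{thm2} says that with probability tending to one there is a single particle at time $t-s_t-j_t$, and more than one at time $t-s_t+j_t$. The window cannot be narrowed: by \eqref{hazard} below, $\mathbf P_t(\tau\in I)\le\beta|I|+o(1)$ for every interval $I\subset[0,t]$.
\end{remark}

\begin{remark}
We do not prove that $t-\tau-s_t$ converges in law. For $d=2$ we do not identify the term of order $\log t$; we expect fluctuations of the wall to contribute to it.
\end{remark}

\section{A rigid clearing}\label{clearing}

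From now on $t$ is large, and $c,C$ are positive constants that depend only on the model unless indicated. We write $\av\phi_E$ for the mean of $\phi$ over $E$, and $\|\cdot\|$ for the $L^2$ norm. Put
\[R=R_t,\qquad\lambda_0=\lambda_d/R^2,\qquad a=\sqrt{2v},\qquad\Lambda=1\ \text{ if }d\ge3,\qquad\Lambda=\log R\ \text{ if }d=2.\]
Let $\Psi\ge0$ be the principal eigenfunction of $B(0,R)$ with $\|\Psi\|^2=t$, extended by zero. Then $\Psi=R\Psi_1(\cdot/R)$ with $\Psi_1$ independent of $t$. By Hadamard's formula and the choice of $R$, its radial derivatives at the boundary are $\Psi'=-a$ and $\Psi''=(d-1)a/R$.

We let $\Pi$ live on the torus $\T=(\R/L\mathbb Z)^d$ with $L=\lceil t^2\rceil$, and write $d_\Pi$ for the distance to $\Pi$. Let $\lambda\le\lambda^{(2)}$ be the first two Dirichlet eigenvalues of $-\frac12\Delta$ in $\T\setminus K$. Let $\psi\ge0$ be a principal eigenfunction with $\|\psi\|^2=t$, extended by zero. Define
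\[\cH=t\lambda,\qquad\cZ=\E e^{-\cH},\qquad d\Q=\cZ^{-1}e^{-\cH}d\mathbb P,\qquad\cD(\phi)=\int\big(\tfrac12|\nabla\phi|^2-\lambda\phi^2\big).\]

\begin{proposition}[Rigidity of the clearing]\label{rigid}
There is an event $\cR$ with $\Q(\cR^c)\le\exp(-R^{1.05})$, and on $\cR$ there are a center $z\in\T$ and a function $\sigma:\T\to[0,R^{0.96}]$ with $|\sigma(y)-\sigma(y')|\le|y-y'|^{1/4}$, such that the following holds. Write $B=B(z,R)$, $S=\partial B$, $\delta(y)=R-|y-z|$, $\sigma^*=\max\sigma$, and
\[I_p=\tfrac12\big(\av{e^{p\sigma}}_S+\av{e^{p\sigma}}_B\big),\qquad\Gamma=\Lambda+\log I_1,\qquad h=\sigma+C_1\Gamma,\]
where $C_1$ is a suitable constant.
\begin{itemize}
\item[(i)] On $\cR$ we have $\delta\le h$ on $\Pi$, $d_\Pi\le Ch$ outside $B$, and $|\psi-\Psi(\cdot-z)|\le h$ on $\T$. Moreover $\int\psi\asymp R^{d+1}$, $\lambda\sim\lambda_0$, and $\lambda^{(2)}-\lambda\ge cR^{-2}$.
\item[(ii)] For every $p\ge1$, $\Q[e^{p\sigma^*};\cR]\le t^{C_p}$.
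\item[(iii)] If $d\ge3$, then for every $p\geq1$, $\Q[I_p;\cR]\le C_p$. In particular $\Q[e^{p\Gamma};\cR]\le C_p$.
\end{itemize}
\end{proposition}

We use three standard facts. First, $\psi$ is continuous and $\varpi:=\Delta\psi+2\lambda\psi$ is a nonnegative measure carried by $K$. Hence, if $\lambda\le2\lambda_0$ and $\ell\le CR$,
\begin{equation}\label{sub}
\sup_{B(y,\ell)}\psi^2+\ell^2\av{|\nabla\psi|^2}_{B(y,\ell)}+\ell^{4-2d}\varpi(B(y,\ell))^2\le C\av{\psi^2}_{B(y,2\ell)}.
\end{equation}
In particular $\psi\le CR$. Second, if $\phi\in H^1(\T)$ vanishes on the traps of a configuration $\Pi'$, then
\begin{equation}\label{ray}
\cH(\Pi')\le\cH(\Pi)+t\,\cD(\phi)/\|\phi\|^2.
\end{equation}
Third, partition a region into equal cubes of side $\asymp\ell^{1/(2d)}$, called \emph{$\ell$-cells}. If $\phi=0$ on $K$, the Poincar\'e inequality gives
\begin{equation}\label{poin}
\int\phi^2\le C\ell\int|\nabla\phi|^2\quad\text{on every $\ell$-cell that meets }\Pi.
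\end{equation}

\subsection{The rough shape}

\begin{lemma}\label{rough}
We have $\cZ\ge e^{-CR^d}$. Outside an event of $\Q$-probability at most $2\exp(-R^{3/2})$, and uniformly,
\[\lambda\sim\lambda_0,\qquad\lambda^{(2)}\ge(2^{2/d}-o(1))\lambda_0,\qquad\min_z\|\psi-\Psi(\cdot-z)\|^2=o(t).\]
\end{lemma}

\begin{proof}
Emptying $B(0,R+r)$ gives $-\log\cZ\le t\lambda_0+v\omega_d(R+r)^d$. Let $U$ be the union of the empty $R$-cells of $\T$, and let $\eta=R^{-1/4}$. By independence, $\E e^{(1-\eta)v|U|}\le(1+e^{-cR^{1/4}})^{L^d}\le2$. By Markov's inequality we may therefore assume that $\cH+(1-\eta)v|U|\le-\log\cZ+R^{3/2}$, and so
\begin{equation}\label{dv}
t\lambda+v|U|\le(1+o(1))(t\lambda_0+v\omega_dR^d).
\end{equation}
Let $\phi\ge0$ vanish on $K$, with $\|\phi\|^2=t$ and $\|\nabla\phi\|^2\le CR^d$. By \eqref{poin}, $\int_{U^c}\phi^2\le CR^{d+1}$. Thus $\tilde\phi=(\phi-R^{3/4})_+$ satisfies $\|\phi-\tilde\phi\|^2=o(t)$ and $|\{\tilde\phi>0\}\setminus U|=o(R^d)$. Choose a fundamental cube of $\T$ whose unit boundary layer carries a fraction $O(1/L)$ of $\|\tilde\phi\|^2$. After a cutoff in this layer we may regard $\tilde\phi$ as a function on $\R^d$.

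Take $\phi=\psi$ and $O=\{\tilde\phi>0\}$. The Faber--Krahn inequality, \eqref{dv}, and the uniqueness of the minimizer $R$ give $|O|\sim|U|\sim\omega_dR^d$ and $\lambda\sim\lambda_0$. By \cite{BDV}, an open set that is nearly optimal in the Faber--Krahn inequality differs from a ball by a small fraction of its volume. By the Rellich and Sobolev inequalities, suitable translates of $\tilde\phi(R\,\cdot)/R$ are therefore precompact in $L^2(\R^d)$. Every limit vanishes outside the unit ball and has minimal energy, so it equals $\Psi_1$.

Finally, there are two nonnegative functions with disjoint positivity sets that vanish on $K$ and have Rayleigh quotients at most $\lambda^{(2)}$. Suppose that $\lambda^{(2)}\le2\lambda_0$. After truncation, one of them is positive on a set of volume at most $|U|/2+o(R^d)$, and the Faber--Krahn inequality applies again.
\end{proof}

\subsection{Deformations}

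Take the center to be $0$. Write $y=\rho\xi$ with $|\xi|=1$, and put $\bar y=R\xi$ and $n=\xi$. Fix $x\in B$ with $\delta(x)$ large. Set
\[D(y)=|y-x|+\delta(x)\ \text{ on }\bar B,\qquad D(y)=D(\bar y)\ \text{ outside }B,\qquad\kappa=R^{-1/2}D^{3/2-d}.\]
Let $G=G_x$ be the Green function of $-\Delta$ in $B$ with pole $x$ and boundary condition $\partial_nG+2(d-1)G/R=0$. Let $\mathsf g$ be the fundamental solution of $-\Delta$. For $R=1$, an expansion in spherical harmonics gives
\[G(y)=\mathsf g(|y-x|)+\mathsf g([x,y])+(2-3d)\int_0^1\mathsf g([\alpha x,y])\,\alpha^{2d-3}d\alpha+\text{const},\]
where $[x,y]^2=|y-x|^2+(1-|x|^2)(1-|y|^2)$. The general case follows by scaling. Replacing $|y-x|$ by $[x,y]$ in the first term gives a smooth function $G^*$ that equals $G$ on $S$. Since $[\alpha x,y]\ge cD(y)$, on $\bar B$ we have
\begin{equation}\label{green}
|G^*|\le CR\kappa,\qquad|\nabla^jG^*|\le C_jD^{2-d-j}\quad(j\ge1).
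\end{equation}
For $d\ge3$ the second bound also holds for $j=0$.

Fix a smooth $\chi$ that equals $1$ on $(-\infty,1]$ and $0$ on $[2,\infty)$. Put $\chi_1=\chi(8\delta/|\bar y-x|)$ and $\chi_2=\chi(8|\delta|/|\bar y-x|)$, and define
\begin{align*}
\mathsf p&=R^{-1}\big[\chi_1(R/\rho)^dG(\bar y)+(1-\chi_1)G^*(y)\big]\chi(8\rho/L),&V'&=\mathsf p\,y,\\
Y&=\tfrac12R^{-2}\delta^2\chi_2\nabla_\xi[G(R\xi)],&V''&=(R/\rho)^{d-1}\big[(\dv_\xi Y)\xi-\rho\,\partial_\rho Y\big].
\end{align*}
Here $\nabla_\xi$ and $\dv_\xi$ act on the unit sphere. Let $V=V'+V''$, and let $e$ be the symmetric part of $\nabla V$. For $|s|\le\delta(x)^{1/2}$, let $\Phi=\Phi_{x,s}$ be the time-$s$ flow of $V''$ followed by the map $y\mapsto(1+ds\,\mathsf p(y))^{1/d}y$. Let $J$ be its Jacobian.

\begin{lemma}\label{deform}
The map $\Phi$ is a diffeomorphism of $\T$, with the following properties.
\begin{itemize}
\item[(a)] $|\nabla V|\le CD^{1-d}$, $|\nabla^2V|\le CD^{-d}$, and $\nabla\Phi=I+s\nabla V+O(s^2D^{2-2d})$. If $d\ge3$, then $|\Phi(y)-y|\le1$.
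\item[(b)] On $S$ we have $V=Gn$ and $e=R^{-1}G\,(I-d\,n\otimes n)$. Everywhere, $|e|\le C(|\delta|D^{-d}+\kappa)$.
\item[(c)] $J=1$ and $\dv V=0$ where $\delta\le|\bar y-x|/16$ and $\rho\le L/8$. On $\{\rho>L/8\}$ we have $J=1+s\dv V$ and $|\dv V|\le R^{d-1/2}L^{-d}$, and the integral of $\dv V$ over this set is $-\int_SG$.
\end{itemize}
\end{lemma}

\begin{proof}
Where $0<\chi_1<1$, the two functions that are interpolated in $\mathsf p$ differ by $O(\delta D^{1-d})$. Hence \eqref{green} gives $|\mathsf p|\le C\kappa\le CD^{1-d}$ and $\rho|\nabla^j\mathsf p|\le CD^{2-d-j}$ for $j=1,2$. It also gives $|\nabla^jV''|\le CD^{2-d-j}$ for $j=0,1,2$. This proves (a). As $\nabla\Phi$ is uniformly close to $I$, the map $\Phi$ is a diffeomorphism.

On $S$ we have $V''=0$, $\nabla V''=-\nabla_SG\otimes n$, and $\nabla V'=R^{-1}GI+n\otimes(\nabla_SG-dR^{-1}Gn)$. This gives the formula for $e$. The bound on $e$ follows by integrating $\nabla^2V$ along the normal if $\delta\le D/2$, and from the bound on $\nabla V$ otherwise.

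In polar coordinates one finds $\dv V''=0$ and $\dv V'=\rho^{1-d}\partial_\rho(\rho^d\mathsf p)$. The radial map has Jacobian exactly $1+s\dv V'$. This proves (c).
\end{proof}

\subsection{Good and bad pairs}

Consider pairs $(x,\ell)$, where $x\in\T$ is a lattice point and $\ell\in[\ell_0\Lambda,R]$ is an integer, with $\ell_0$ a large constant. Let $Q=x+[-\ell,\ell)^d$, and let $U$ now denote the union of the empty $\ell$-cells of $Q$. Let $N(x,\ell)$ be the number of unit lattice cubes that meet $\Pi\cap B(x,\ell)$. Given a lattice point $z$ as center, call the pair \emph{good} if the following three conditions hold, and \emph{bad} otherwise.
\begin{itemize}
\item[(G1)] $\cH+v|U|+\log\E[e^{-\cH}\mid\Pi\setminus Q]\le\ell^{d-1/4}$.
\item[(G2)] $\cH(\Pi)-\cH(\Pi\setminus B(x,\ell))\le C_0\ell^{5/4}N(x,\ell)^{1-5/(4d)}$, where $C_0$ is a large constant.
\item[(G3)] If $\delta(x)\ge\ell$, then for both values $s=\pm(\ell/\Lambda)^{1/2}$,
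\[X_s:=\cH(\Pi)-\cH(\Phi_{x,s}\Pi)+\sum_{y\in\Pi}\log J(y)\le\Lambda(\ell/\Lambda)^{5/4}.\]
\end{itemize}

\begin{lemma}\label{bad}
Fix $z$, $(x,\ell)$ and an event $\mathcal A$. Let $\mathcal A^\circ$ be the set of configurations that lie in $\mathcal A$ after any modification inside $Q$, and after either deformation in {\rm(G3)}. Then
\[\Q\big(\mathcal A^\circ,\ (x,\ell)\text{ is bad}\big)\le C\exp\big(-\Lambda(\ell/\Lambda)^{5/4}\big)\,\Q(\mathcal A).\]
\end{lemma}

\begin{proof}
Under $\Q$, given $\Pi\setminus Q$, the exponential of the left side of (G1) has mean at most $\E e^{v|U|}\le\exp(C\ell^{d-1/2})$.

Given $\Pi\setminus B(x,\ell)$, the partition function is at least $\exp(-\cH(\Pi\setminus B(x,\ell))-v\omega_d\ell^d)$. So the exponential of the left side of (G2), restricted to $\{N=k\}$, has conditional mean at most
\[e^{v\omega_d\ell^d}\,\mathbb P(N=k)\le(C\ell^d/k)^k\le\exp\big(C\ell^{5/4}k^{1-5/(4d)}\big).\]
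Condition (G2) is trivial when $N=0$.

Finally, a change of variables gives $\Q[e^{X_s};\Phi\Pi\in\mathcal A]\le\Q(\mathcal A)$. Apply Markov's inequality in each of the three cases, summing over $k\geq1$ in the second.
\end{proof}

Let $\cR$ be the event that the conclusions of Lemma~\ref{rough} hold, that no pair with $\ell>R^{0.85}$ is bad for any center, and that every deformation in (G3), for every center, satisfies
\begin{equation}\label{far}
\Big|\sum_{y\in\Pi,\ |y-z|>L/8}\log J(y)+sv\int_SG\Big|\le1.
\end{equation}
By Lemma~\ref{deform}(c) and the exponential Chebyshev inequality with parameter $t$, each instance of \eqref{far} fails with $\mathbb P$-probability at most $Ce^{-t/2}$. Since $d\Q/d\mathbb P\le e^{CR^d}$, Lemmas~\ref{rough} and \ref{bad} and a union bound give $\Q(\cR^c)\le\exp(-R^{1.05})$.

On $\cR$, let $z$ minimize $\|\psi-\Psi(\cdot-z)\|$ among lattice points. Define
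\begin{equation}\label{sigma}
\sigma(y)=\max_{(x,\ell)\text{ bad for }z}\big(\Lambda(\ell/\Lambda)^{9/8}-|y-x|^{1/4}\big)_+,\qquad\max\emptyset=0.
\end{equation}
This function has the stated range and H\"older bound. By Lemma~\ref{bad},
\begin{equation}\label{tail}
\Q(\cR,\ \sigma^*\ge\gamma)\le t^C\exp\big(-\Lambda(\gamma/\Lambda)^{10/9}\big),
\end{equation}
which proves Proposition~\ref{rigid}(ii).

\subsection{What good pairs imply}

Let $\phi\in H^1(\T)$ vanish on the traps centered outside $Q$. Empty the part of $Q$ that lies within distance $r$ of $\supp\phi$. Then (G1) and \eqref{ray} give
\begin{equation}\label{amin}
v|U|\le t\,\cD(\phi)/\|\phi\|^2+v\big|\{y\in Q:\operatorname{dist}(y,\supp\phi)\le r\}\big|+\ell^{d-1/4}.
\end{equation}

\begin{lemma}\label{local}
The following hold on $\cR$.
\begin{itemize}
\item[(a)] There is $\eta>0$ with the following property. If $(x,\ell)$ is good, $\ell\ge1/\eta$, and $\mathsf m:=\sup_{B(x,4d\ell)}\psi\le\eta\ell$, then $Q$ meets $\Pi$ and $\psi\le\mathsf m/3$ on $B(x,\ell/2)$.
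\item[(b)] Let $t\to\infty$ along a sequence of configurations, points $y$, and scales $\varrho\le R$ with $\varrho/\Lambda\to\infty$. Suppose that pairs $(x,\ell)$ with $|x-y|=O(\varrho)$ and $\ell\asymp\varrho$ are eventually good. Suppose also that $\psi(y+\varrho\,\cdot)/\varrho$ converges in $L^2_{\rm loc}$ to a continuous function $\phi$. Then the convergence is locally uniform, and each compact subset of $\{\phi>0\}$ is eventually disjoint from $(K-y)/\varrho$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Use \eqref{amin} for $\zeta\psi$, where $\zeta$ is a cutoff that vanishes within distance $2r$ of $Q$ and equals $1$ outside $B(x,2d\ell)$. Since $\cD(\zeta\psi)=\frac12\int\psi^2|\nabla\zeta|^2$, we get $|U|\le C(\eta^2+\ell^{-1/4})\ell^d$. By \eqref{poin} and \eqref{sub}, $\av{\psi^2}_Q\le C(\eta^2+\ell^{-1/4})\mathsf m^2$. Now apply \eqref{sub} once more.

(b) Take a lattice point $x$ that corresponds to a point of $\{\phi>0\}$, and let $\ell$ be a small multiple of $\varrho$. Eventually $\av\psi_{B(x,\ell/4)}\ge\ell$. Since $\psi=0$ on $K$, we also have $N(x,\ell)=o(\ell^d)$. Put $\vartheta(k)=N(x,k)/\ell^d$. We claim that $\vartheta(\lceil\ell/2\rceil)=0$.

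Let $\ell/2\le k<k'\le\ell$ be integers with $k'-k\ge4r$, and let $\tilde\psi$ be the harmonic replacement of $\psi$ in $B(x,k'-r)$. As $\psi$ is a subsolution, its mean over the boundary of this ball is at least $c\ell$. The Poisson kernel then gives $\tilde\psi\ge c(k'-k)$ on the traps centered in $B(x,k)$. These traps have total volume at least $cN(x,k)$.

For $g=(\tilde\psi-\psi)_+$ we have $\cD(\psi+g)\le-\frac12\|\nabla g\|^2$ and $\|\psi+g\|^2\le Ct$. Sobolev's inequality with exponent $4d/(2d-3)$, together with \eqref{ray} and (G2), yields
\[c\,\ell^{d-2}(k'-k)^2\vartheta(k)^{1-3/(2d)}\le\|\nabla g\|^2\le C\ell^d\vartheta(k')^{1-5/(4d)}.\]
So if $\vartheta(k)>0$, then $\vartheta$ at least doubles when $k$ is increased by $\lceil C\ell\,\vartheta(k)^{1/(8d)}\rceil$. This step is at least $\ell^{7/8}$, hence at least $4r$. Starting from $k=\lceil\ell/2\rceil$, the steps are dominated by a geometric series with sum $C\ell\,\vartheta(\ell)^{1/(8d)}=o(\ell)$. The doubling would therefore never stop, which proves the claim.

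Uniform convergence on compact subsets of $\{\phi>0\}$ now follows from interior elliptic estimates. Near the zeros of $\phi$ it follows from \eqref{sub}.
\end{proof}

We also need a consequence of free boundary regularity. Let $\phi\ge0$ be a local minimizer in $\R^d$ of $\mathcal J(\phi)=\int(\frac12|\nabla\phi|^2+v1_{\{\phi>0\}})$, and let $\nu$ be a unit vector. Then
\begin{equation}\label{liouville}
\sup_y|\phi(y)-a(y\cdot\nu)_+|\le1\quad\Longrightarrow\quad\phi(y)=(ay\cdot\nu+b)_+\ \text{ for some }|b|\le1.
\end{equation}
Indeed, $\phi$ is a continuous, nondegenerate viscosity solution of the one-phase problem \cite{AC,V}. By nondegeneracy it vanishes on $\{y\cdot\nu\le-C\}$, so its flatness in a ball of radius $\varrho$ about a free boundary point is $O(1/\varrho)$. By \cite[Lemma 4.1]{DS}, a sufficiently small flatness is halved when the radius is multiplied by a suitable constant less than one. Iterate this and let $\varrho\to\infty$.

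\section{Proof of Proposition~\ref{rigid}}\label{proofprop}

\subsection{Proof of part (i)}

This part is deterministic. Take $z=0$ and put $w=\psi-\Psi$. Let $C_2$ be a large constant, and let $A\ge C_2\Gamma$ be the smallest number such that $h:=\sigma+A$ satisfies
\begin{equation}\label{HA}
|w|\le h\ \text{ on }\T,\qquad\delta\le h\ \text{ on }\Pi.
\end{equation}
Lemma~\ref{rough}, Lemma~\ref{local}(b) with $\varrho=R$, and \eqref{sub} show that $\max h=o(R)$, uniformly on $\cR$. By the definition of $\Gamma$,
\begin{equation}\label{Lp}
\av{h^p}_S+\av{h^p}_B\le C_pA^p\qquad(p\geq1).
\end{equation}
Our aim is to show that $A\le C_1\Gamma$. We write $\bar h(y)=h(\bar y)$.

\medskip\noindent{\bf Step 1: consequences of \eqref{HA}.}
Pairs with $\ell>\sigma(x)$ are good. So if $-\delta(y)\ge Ch(y)$, then Lemma~\ref{local}(a) applies near $y$ with $\ell\asymp h(y)$. This gives $d_\Pi\le Ch$ outside $B$.

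Next consider a point outside $B$ at which the ratio of $\psi$ to $h(1+|\delta|/h)^{-2d-2}$ is largest. If $-\delta/h$ exceeded a large constant there, the denominator would vary by a factor of at most $2$ on the ball in Lemma~\ref{local}(a), while $\psi$ gains a factor $1/3$. This is impossible unless the ratio is zero. So the ratio is bounded, by \eqref{HA}. Using $h\le\bar h+|\delta|^{1/4}$, we obtain
\begin{equation}\label{decay}
\psi\le Ch(1+|\delta|/h)^{-2d-2}\le C'\bar h(1+|\delta|/\bar h)^{-d-1}\quad\text{outside }B.
\end{equation}
In particular $\int\psi\asymp R^{d+1}$. Thus (i) will follow once $A\le C_1\Gamma$ is proved.

In $B$ we have
\begin{equation}\label{weq}
(\Delta+2\lambda_0)w=\varpi-2(\lambda-\lambda_0)\psi.
\end{equation}
Testing against a bump function in $B(0,R/2)$ gives $|\lambda-\lambda_0|\le CAR^{-3}$. Put
\[\Theta=(1+\delta/\bar h)^{-3/2}\ \text{ in }B,\qquad\Theta=(1+|\delta|/\bar h)^{-2d}\ \text{ outside }B.\]
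Where $\delta\ge4h$, the ball $B(y,\delta/4)$ is free of traps, and interior estimates give $|\nabla w|^2\le C(\bar h+\delta^{1/4})^2/\delta^2\le C\Theta$. Elsewhere, \eqref{sub} and \eqref{decay} bound the mean of $|\nabla w|^2$ over $B(y,\bar h)$ by $C\Theta(y)$. We may therefore replace $|\nabla w|^2$ by $C\Theta$ in integrals against weights that vary by bounded factors on such balls. The same holds for $|\nabla\psi|^2$ on $\{\delta\le4\bar h\}$.

\medskip
From now on we argue by contradiction, along a sequence with $t\to\infty$ and $A/\Gamma\to\infty$. Then $h/\Lambda\to\infty$ uniformly. By \eqref{sigma}, a bad pair $(x,\ell)$ has $\ell=o(h(x))$.

\medskip\noindent{\bf Step 2: the wall is flat on the scale $h$.}
For $y\in S$ put $b(y)=w(y-2h(y)n/a)$. We claim that for each fixed $M$, uniformly in $y\in S$, the following hold on $B(y,Mh(y))$:
\begin{equation}\label{flat}
\begin{gathered}
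\psi-(a\delta+b(y))_+=o(h(y)),\qquad\big\langle|\nabla[\psi-(a\delta+b(y))_+]|^2\big\rangle=o(1),\\
a\delta+b(y)\le o(h(y))\ \text{ on }K.
\end{gathered}
\end{equation}
Take any sequence of points $y$, and put $\phi_t=\psi(y+h(y)\,\cdot)/h(y)$. By \eqref{sub}, along a subsequence $\phi_t\to\phi$ weakly in $H^1_{\rm loc}$ and strongly in $L^2_{\rm loc}$. By \eqref{HA} and the H\"older bound on $h$, the limit satisfies the hypothesis of \eqref{liouville}, with $\nu$ the limiting inward normal.

Fix a cube $Q$ centered at the origin, and apply \eqref{amin} on the corresponding lattice cubes. By \eqref{poin}, the rescaled volume of $U$ is at least $|Q\cap\{\phi>0\}|-o(1)$.

Let $\phi'\ge0$ agree with $\phi$ outside a compact subset of $Q$. Let $\zeta\in C_c^\infty(Q)$, $0\le\zeta\le1$, equal $1$ on that subset. By mollifying $\phi'$ and subtracting a small constant, we can approximate it in $H^1(Q)$ by continuous functions $\hat\phi\ge0$ with $|Q\cap\supp\hat\phi|\le|Q\cap\{\phi'>0\}|+o(1)$. In \eqref{amin} use the function whose rescaling is $\zeta\hat\phi+(1-\zeta)\phi_t$. Since $h=o(R)$, its squared norm is $(1+o(1))t$, and the term of $\cD$ containing $\lambda$ disappears in the limit. Expand the squares, let $t\to\infty$, and then let $\hat\phi\to\phi'$. This gives
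\[\mathcal J_Q(\phi)+\tfrac12\limsup\int\zeta|\nabla(\phi_t-\phi)|^2\le\mathcal J_Q(\phi')+v|Q\cap\supp(1-\zeta)|,\]
where $\mathcal J_Q$ is the functional $\mathcal J$ restricted to $Q$. Let $\{\zeta=1\}$ exhaust $Q$. We find that $\phi$ is a local minimizer. Taking $\phi'=\phi$ shows that the convergence is strong in $H^1_{\rm loc}$. Now \eqref{liouville} and Lemma~\ref{local}(b) give \eqref{flat}.

\medskip\noindent{\bf Step 3: the first variation is small.}
Fix a large $M$ and a lattice point $x$ with $\delta(x)\ge Mh(x)$. Call a quantity \emph{negligible} if its modulus is at most $(CM^{-1/2}+o(1))h(x)$, uniformly in $x$ and with $C$ independent of $M$.

On $S$ we have $h\le h(x)+D^{1/4}\le2D/M$. Also $D(y)\ge c(D(\bar y)+\delta(y))$ in $B$. Integrating along the normals, and then over the dyadic regions of $S$ on which $D$ has a given size, we get
\begin{equation}\label{E1}
\int(|\delta|+\bar h)D^{-d}\Theta+\int_Sh^2D^{-d}\le C\int_Sh^{3/2}D^{1/2-d}\le Ch(x)^{3/2}\delta(x)^{-1/2}+C.
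\end{equation}
By H\"older's inequality and \eqref{Lp},
\begin{equation}\label{E2}
\int_S\kappa h\le CA,\qquad\text{and hence}\qquad\int_{|\delta|\ge M\bar h/2}\kappa\Theta\le CM^{-1/2}A.
\end{equation}
Both \eqref{E1} and the last integral are negligible. Moreover,
\begin{equation}\label{E3}
\int D^{2-2d}(|\nabla\psi|^2+\lambda\psi^2)\le C\Lambda.
\end{equation}
Define $\cT[\phi,\lambda]=\nabla\phi\otimes\nabla\phi-(\frac12|\nabla\phi|^2-\lambda\phi^2)I$. We claim that
\begin{equation}\label{ward}
\mathcal S:=\int\cT[\psi,\lambda]:e-v\int_SG\quad\text{is negligible.}
\end{equation}

Take $\ell=\lceil h(x)\rceil$, $s=\pm(\ell/\Lambda)^{1/2}$, and $\Phi=\Phi_{x,s}$. The deformation distorts the balls, so $\psi\circ\Phi^{-1}$ need not vanish on the traps of $\Phi\Pi$. We first correct for this. Put
\[\varepsilon=|s|\min\{D^{1-d},\,(1+|\delta|)D^{-d}+\kappa\}+s^2D^{2-2d},\qquad\cK=\int_{\{d_\Pi\le6r\}}\varepsilon|\nabla\psi|^2.\]
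By \eqref{flat}, the integral of $|\nabla\psi|^2$ over $\{d_\Pi\le6r\}\cap B(y,Mh(y))$ is $o(h(y)^d)$ for $y\in S$. Together with \eqref{E1}--\eqref{E3} and $|s|\Lambda=o(\ell)$, this shows that $\cK/|s|$ is negligible.

Let $x_i\in\Pi$. To first order, changes of length are governed by $e$. So by Lemma~\ref{deform}, the preimage of $\bar B(\Phi(x_i),r)$ lies in $\bar B(x_i,r+C\varepsilon(x_i))$. Let $\mathsf m_i=\sup_{B(x_i,3r)}\psi$. By \eqref{sub} and the Poincar\'e inequality, $\mathsf m_i^2\le C\int_{B(x_i,6r)}|\nabla\psi|^2$. Comparison with a radial barrier gives $\psi(y)\le C\mathsf m_i(|y-x_i|-r)$ for $r\le|y-x_i|\le2r$. Put
\[g(y)=C\max_i\,\varepsilon(x_i)\,\mathsf m_i\,(3r-|y-x_i|)_+,\qquad q=\min(\psi,g),\qquad\phi=\psi-q.\]
If $C$ is large, then $\phi\circ\Phi^{-1}$ vanishes on the traps of $\Phi\Pi$.

The integrals of $\psi g$, $|\nabla\psi||\nabla g|$ and $|\nabla g|^2$ are all $O(\cK)$. Testing the eigenvalue equation with $q$ gives $\cD(\phi)=\cD(q)$ and
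\[\int_{\{\psi<g\}}|\nabla\psi|^2=2\lambda\int\psi q-\int_{\{\psi\ge g\}}\nabla\psi\cdot\nabla g=O(\cK).\]
Hence $\cD(\phi)\le C\cK$. As $|se|\le C\varepsilon$, we also have $s\int(\cT[\phi,\lambda]-\cT[\psi,\lambda]):e=O(\cK)$. A change of variables, Lemma~\ref{deform}(a) and \eqref{E3} now give
\[\cD(\phi\circ\Phi^{-1})\le-s\int\cT[\psi,\lambda]:e+C(\cK+s^2\Lambda),\qquad\|\phi\circ\Phi^{-1}\|^2=t\big(1+O(|s|R^{1-d})\big).\]
By \eqref{HA}, all points of $\Pi$ satisfy $\delta\le|\bar y-x|/16$. So Lemma~\ref{deform}(c) and \eqref{far} give $\sum\log J\ge-sv\int_SG-1$. Combine these bounds with \eqref{ray}, (G3), and $|\int_SG|\le CR$. The result is
\[s\,\mathcal S\le C\big(\cK+s^2\Lambda+\Lambda(\ell/\Lambda)^{5/4}\big).\]
Dividing by $|s|$, and using both signs of $s$, proves \eqref{ward}.

\medskip\noindent{\bf Step 4: linearization.}
We show that
\begin{equation}\label{lin}
w(x)-F(x)\ \text{ is negligible, where }\ F(x):=2\int_BG_x(\lambda\psi-\lambda_0\Psi)+\frac{d-1}R\int_SG_x\,b.
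\end{equation}
The tensor $\cT[\Psi,\lambda_0]$ is divergence free in $B$, so $\int\cT[\Psi,\lambda_0]:e=\frac{a^2}2\int_SG=v\int_SG$. Insert $\psi=\Psi+w$ in $\mathcal S$. Put $\tilde G=-a^{-1}V\cdot\nabla\Psi$, and note the identity
\[\dv(2e\nabla\Psi-\dv V\,\nabla\Psi)-2\lambda_0\Psi\dv V=-a(\Delta+2\lambda_0)\tilde G.\]
Integrating the term linear in $w$ by parts, and using Lemma~\ref{deform}(b), we get
\[\mathcal S=a\int_Bw(\Delta+2\lambda_0)\tilde G+\frac{2a(d-1)}R\int_SGw+\int\cT[w,\lambda_0]:e+(\lambda-\lambda_0)\int\psi^2\dv V.\]
On $S$ we have $\tilde G=G$. The values of $\Psi'$, $\Psi''$ and $n\cdot en$ give $\partial_n\tilde G=-2(d-1)G/R=\partial_nG$ there. So Green's formula and \eqref{weq} yield
\[\int_Bw(\Delta+2\lambda_0)\tilde G=-w(x)+2\int_BG(\lambda\psi-\lambda_0\Psi)-2(\lambda-\lambda_0)\int_B\tilde G\psi+\int_B(\tilde G-G)\,d\varpi.\]
We treat the remaining terms in turn.

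On $K\cap B$ we have $\delta\le2\bar h$ and $|\tilde G-G|\le C\delta^2D^{-d}$. By \eqref{sub}, $\varpi(B(y,4h(y)))\le Ch(y)^{d-1}$ for $y\in S$. So the integral against $\varpi$ is negligible by \eqref{E1}.

Since $\int\Psi^2\dv V=2a\int_B\tilde G\Psi$, the two terms with the factor $\lambda-\lambda_0$ contribute
\[(\lambda-\lambda_0)\Big[\int(\psi^2-\Psi^2)\dv V-2a\int_B\tilde Gw\Big]=O(AR^{-3})\,o(R^3)=o(A).\]
Here we used $\max|w|=o(R)$, $\int_B|\dv V|\le CR$, $\int_B|\tilde G|\le CR^2$, and Lemma~\ref{deform}(c) outside $B$. In the same way, $\lambda_0\int w^2\dv V=O(h(x)^2/R+1)$ is negligible.

In the gradient part of $\int\cT[w,\lambda_0]:e$, Lemma~\ref{deform}(b), \eqref{E1} and \eqref{E2} allow us to discard the region $|\delta|>M\bar h$ and to replace $e(y)$ by $e(\bar y)$ in the rest. What remains is
\[R^{-1}\int_{|\delta|\le M\bar h}G(\bar y)\big(|\nabla w|^2-d(\partial_nw)^2\big).\]
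Partition $S$ into patches of diameter $\asymp h$ and area $\asymp h^{d-1}$. By \eqref{E1}, we may treat $G$ as constant on each patch. By \eqref{flat}, $w$ is approximated over each patch by $(a\delta+b)_+-a\delta_+$. This function has a normal gradient of length $a$ on a layer of width $|b|/a$, and zero gradient elsewhere. So the last display equals $-a(d-1)R^{-1}\int_SG|b|$, up to a negligible error and an error $o(\int_S\kappa h)=o(A)$.

Finally, $w=b_++o(h)$ on $S$, and $2b_+-|b|=b$. Hence $\mathcal S/a=F(x)-w(x)$ up to a negligible error, and \eqref{lin} follows from \eqref{ward}.

\medskip\noindent{\bf Step 5: the limit equation.}
Rescale $B$ to the unit ball. By \eqref{Lp}, the functions $R^2(\lambda\psi-\lambda_0\Psi)/A$ and $b/A$ are bounded in $L^p(B)$ and $L^p(S)$ respectively, for every $p<\infty$. The map $x\mapsto G_x$ is continuous from $\bar B$ into $L^{p'}(B)$ and $L^{p'}(S)$ when $p'>1$ is close to $1$. So along a subsequence $F/A\to F_\infty$ uniformly on $\bar B$, and $2R^3(\lambda-\lambda_0)/A\to\alpha_0\in\R$.

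In the original scale, $|\nabla w|\le C$ where $\delta\geq4h$. So \eqref{lin} extends from lattice points to all points with $\delta\ge2Mh$. Comparing it with \eqref{flat} at depth $3Mh$, and letting $M\to\infty$, gives $b-F=o(h)$ on $S$. Therefore $w/A\to F_\infty$ in $L^p(B)$ and $b/A\to F_\infty$ in $L^p(S)$. By \eqref{decay}, $w/A\to0$ in $L^2$ outside the ball. Passing to the limit in the definition of $F$ and in $\|\psi\|^2=\|\Psi\|^2$, we find
\[-\Delta F_\infty=2\lambda_dF_\infty+\alpha_0\Psi_1,\qquad\partial_nF_\infty+(d-1)F_\infty=0\ \text{ on the unit sphere},\qquad\int F_\infty\Psi_1=0.\]

Expand $F_\infty$ in spherical harmonics. Its radial part is $\alpha\Psi_1+\alpha'\rho\Psi_1'$. The boundary condition gives $\alpha=-\alpha'$, and orthogonality gives $\alpha=d\alpha'/2$. So the radial part vanishes.

In degree $j\ge1$, the radial factor is a multiple of $f_j=\rho^{1-d/2}J_{j+d/2-1}(\sqrt{2\lambda_d}\,\rho)$, where $J_\cdot$ is the Bessel function. Each $f_j$ is positive on $(0,1]$, and $f_1$, a multiple of $\Psi_1'$, satisfies the boundary condition. For $j\ge2$,
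\[(f_j'f_1-f_1'f_j)(1)=\big(j(j+d-2)-(d-1)\big)\int_0^1\rho^{d-3}f_jf_1\,d\rho>0,\]
so $f_j$ does not satisfy it. Thus $F_\infty=\xi_0\cdot\nabla\Psi_1$ for some $\xi_0\in\R^d$.

Suppose that $\xi_0\ne0$. Then $\|w\|\asymp AR^{d/2}$, whereas a lattice point $z'=-A\xi_0+O(1)$ satisfies $\|\psi-\Psi(\cdot-z')\|=o(AR^{d/2})$. This contradicts the choice of $z$. Hence $F=o(A)$ and $b=o(h)$.

Now take $M$ large. We eventually have $|w|\le h/2$ everywhere: by \eqref{lin} where $\delta\ge2Mh$, by \eqref{flat} where $|\delta|\le2Mh$, and by \eqref{decay} elsewhere. By \eqref{flat}, we also have $\delta\le h/2$ on $\Pi$. So \eqref{HA} holds with $A/2$ in place of $A$. This contradicts the minimality of $A$. \qed

\subsection{Proof of part (iii)}

Let $d\ge3$ and $\cR'=\cR\cap\{\sigma^*\le\log R\}$. By \eqref{tail}, both $\Q(\cR'^c)$ and $\Q[e^{p\sigma^*};\cR\setminus\cR']$ decay faster than any power of $t$. The remaining issue is that the center is random. For $\gamma\ge1$ and a lattice point $z'$, define
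\[\mathcal A_{z'}=\big\{\av{d_\Pi}_{\partial B(z',R)}\le C'\gamma,\ \ |K\cap B(z',R/2)|\le R\big\}.\]
By (i), the event $\cR'\cap\{z=z',\ \Gamma\le\gamma\}$ is contained in $\mathcal A_{z'}^\circ$ for every pair with $\ell\le\log R$, provided that $C'$ is large. Indeed, a deformation moves points by at most $1$. A modification inside $Q$ increases $d_\Pi$ on $S$ only within distance $C\log R$ of $Q$, and by at most $C\log R$. It adds volume at most $C\log^dR$ to $K$.

Conversely, let $\Pi\in\cR'\cap\mathcal A_{z'}$ and put $j=|z'-z|$. If $j\ge R$, then half of $B(z',R/2)$ lies outside $B$, where $d_\Pi\le C\log R$. This contradicts the volume bound in $\mathcal A_{z'}$. So $j<R$, and a fixed fraction of $\partial B(z',R)$ has $\delta\ge j/3$. From $\delta\le h$ on $\Pi$ we get $\delta\le h+1+2d_\Pi$ everywhere. Averaging over that fraction, and using the H\"older bound on $h$, gives $j\le C(\Gamma+\gamma)$. Therefore
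\[\sum_{z'}\Q(\mathcal A_{z'})\le C(\gamma^d+\mu_t),\qquad\mu_t:=\Q[\Gamma^d;\cR']<\infty.\]
By \eqref{sigma}, for each fixed $y$,
\[e^{p\sigma(z+y)}\le1+\sum_{\ell}\ \sum_{|x-y|\le\ell^{9/2}}e^{p\ell^{9/8}}1\{(z+x,\ell)\text{ is bad}\}.\]
On $\cR'$ only $\ell\le\log R$ contributes. Apply Lemma~\ref{bad} for each value of $z$, and sum. Since $9/8<5/4$, we obtain
\begin{equation}\label{self}
\Q[I_p;\cR',\Gamma\le\gamma]\le C_p(\gamma^d+\mu_t).
\end{equation}
As $I_1=e^{\Gamma-1}$, this gives $\Q(\cR',\gamma-1<\Gamma\le\gamma)\le Ce^{-\gamma}(\gamma^d+\mu_t)$. Summing over the integers $\gamma$ beyond a large constant yields $\mu_t\le C+\mu_t/2$. So $\mu_t$ is bounded, and $\Gamma$ has an exponential tail. Since $I_p^2\le I_{2p}$, the Cauchy--Schwarz inequality and \eqref{self} show that $\Q[I_p;\cR',\gamma-1<\Gamma\le\gamma]$ is summable in $\gamma$, uniformly in $t$. This proves the first bound in (iii). The second follows by Jensen's inequality. \qed

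\section{Hitting the wall}\label{hitting}

Extend $\Pi$ periodically to $\R^d$. Let $u(s,y)$ be the probability that a BBM started at $y$ avoids $K$ up to time $s$, and put $\bar u(s)=\sup_yu(s,y)$. Comparison with the Yule process, whose marginals are geometric, gives
\begin{equation}\label{yule}
P(|Z(j)|\le k)\le ke^{-\beta j},\qquad E\big[\alpha^{|Z(j)|}\big]\le\frac{\alpha}{1-\alpha}e^{-\beta j}\quad(0\le\alpha<1).
\end{equation}
In particular, $\bar u(s+j)\le e^{-\beta j}\bar u(s)/(1-\bar u(s))$. Note also that the point at which a BBM first leaves a ball about its starting point is uniform on the sphere and independent of the exit time.

\begin{lemma}[Exit times]\label{exit}
For $\rho,j\ge0$,
\[P(|T_\rho-\theta(\rho)|>j)\le8e^{-\beta j},\qquad0\le\theta(\rho+j)-\theta(\rho)\le C(1+j).\]
If $\sum k^2p_k<\infty$, then $\theta(\rho)=\rho/c_*-\frac{d-4}{4\beta m}\log(2+\rho)+O(1)$.
\end{lemma}

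\begin{proof}
From any starting point, a BBM leaves $B(0,\rho)$ by time $s$ with probability at least $\frac12P(T_\rho\le s)$. So \eqref{yule} gives
\[P(T_\rho\le s)\,P(T_\rho>s+j)\le2e^{-\beta j}.\]
This proves the first bound. Following one line of descent after time $T_\rho$ gives $P(T_{\rho+j}\le\theta(\rho)+j+1)\ge e^{-C(1+j)}$, and the second bound follows from the same inequality. The last statement follows from Theorem~B, because $P(M_n>\rho)\le P(T_\rho\le n)\le2P(M_n\ge\rho)$.
\end{proof}

Let $\rho^*=\max d_\Pi$. With probability at least $c(2+\rho^*)^{1-d}$, a BBM started at $y$ leaves $B(y,d_\Pi(y))$ by time $\theta(\rho^*)$ at a point of $K$. By \eqref{yule},
\begin{equation}\label{crude}
\bar u\big(\theta(\rho^*)+C\log(2+\rho^*)\big)\le\tfrac12.
\end{equation}
This is enough for Theorem~\ref{thm1}. Theorem~\ref{thm2} needs a sharper estimate. From now on $\theta=\theta(R)$.

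\begin{lemma}[Hitting a rigid wall]\label{wall}
Let $d\ge3$, $\sum k^2p_k<\infty$, and $\Pi\in\cR$.
\begin{itemize}
\item[(a)] We have $\bar u(\theta+C\Gamma)\le\frac12$. If $j\ge0$ and $s\ge\theta-j$, then $\int_\T u(s,y)^{1/2}dy\le C(j+\Gamma)^C$.
\item[(b)] There is $p$ with the following property. For every $C_3$ there is $C_4$ such that, if $I_p\le C_3$, then $u(\theta-C_4,y)\ge\frac12$ for $|y-z|\le1$.
\end{itemize}
\end{lemma}

\begin{proof}
Take $z=0$. By Lemma~\ref{exit}, there is $c_1>0$ such that $\theta(\rho+k)-\theta(\rho)\ge c_1k-C$ for all $\rho,k\geq0$.

(a) Put $k=k(y)=\min(|y|,R)$ and $\gamma(k)=\Gamma+k^{0.96}$. We first show that
\begin{equation}\label{hit}
1-u\big(\theta(R-k)+\gamma(k),y\big)\ge e^{-C\gamma(k)}.
\end{equation}
Let $|y|<R$. For $\xi$ in a spherical cap of measure $c(1+k)^{1-d}$, the point $y+(R-k)\xi$ is within distance $1$ of $R\xi$. By Markov's inequality, $\sigma(R\xi)\le\Gamma+C\log(2+k)$ on half of this cap. So by Proposition~\ref{rigid}(i), with probability at least $c(1+k)^{1-d}$ some particle comes within distance $C\gamma(k)$ of $\Pi$ by time $\theta(R-k)$. If $|y|\ge R$, this already holds at time $0$. The line of descent of that particle lies in $K$ a time $\gamma(k)$ later with probability at least $e^{-C\gamma(k)}$. This proves \eqref{hit}.

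Now let $j=\eta k+C'\Gamma$, with $\eta$ small and then $C'$ large. By \eqref{yule} and a first moment bound, except with probability $Ce^{-cj}$ there are at least $e^{\beta j/2}$ particles at time $j$, all within distance $2c_*j$ of $y$. At their positions the lower bound in \eqref{hit} is at least $e^{-\beta j/4}$. The time appearing in \eqref{hit} is at most $\theta-c_1k+C(1+j)$. Hence
\[u\big(\theta-c_1k/2+C\Gamma,\,y\big)\le Ce^{-cj}\le\tfrac12e^{-c'k}.\]
Both assertions follow, because $u$ is nonincreasing in time and $L\le R^C$.

(b) Say that $x_i\in\Pi$ has class $k$ if $k\le R-|x_i-y|<k+1$. Only classes $k=o(R)$ occur. If $x_i$ has class $k$, then Proposition~\ref{rigid}(i) gives $\sigma\ge k/2-C$ on a unit cap about $\bar x_i$. So the points of class $k$ occupy at most $CR^{d-1}e^{-pk/2}$ unit cubes, where $C$ depends on $p$ and $C_3$.

Let $k$ be large, and stop each line of descent when it leaves $B(y,R-2k)$. Let $\mathcal G_k$ be the event that no line is stopped before time $\theta-C_5k$, and that at most $e^{C_5k}$ lines are stopped by time $\theta$. We claim that $P(\mathcal G_k^c)\le Ce^{-\beta k}$ if $C_5$ is large. For the first condition this is Lemma~\ref{exit}. For the second, choose $C''$ with $\theta(R+C''k)\ge\theta+2k$. Each stopped line, continued for a time $k$, reaches distance $R+C''k$ from $y$ with probability at least $e^{-C_5k}$. So if the second condition fails, then $T_{R+C''k}\le\theta+k$ with conditional probability at least $\frac12$. Lemma~\ref{exit} now proves the claim.

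Consider the part of the range up to time $\theta$ that lies outside $B(y,R-2k)$. On $\mathcal G_k$ it is traced by at most $e^{C_5k}$ BBMs, each run for a time at most $C_5k$. So its $(r+\sqrt d+1)$-neighborhood has expected volume at most $e^{C_6k}$ on $\mathcal G_k$. The event $\mathcal G_k$ is invariant under rotations about $y$. Hence the probability that $\mathcal G_k$ occurs and that a trap of class $k$ centered in a given unit cube is hit by time $\theta$ is at most $CR^{1-d}e^{C_6k}$.

Take $p=2C_6+2$. The probability of hitting a trap of some class $k\ge k_0$ by time $\theta$ is then at most $C\sum_{k\ge k_0}(e^{-\beta k}+e^{-k})$, which is less than $\frac14$ for large $k_0$. The other traps are not hit before $T_{R-k_0-r}$. By Lemma~\ref{exit}, this time exceeds $\theta-C_4$ with probability at least $\frac34$.
\end{proof}

\section{Proof of the main theorems}\label{proofs}

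For an event $\mathcal B$ determined by the genealogical tree, put $W(\mathcal B)=\int_\T P_y(\mathsf S_t\cap\mathcal B)\,dy$, computed in the periodic field. The BBM leaves $B(0,L/4)$ by time $t$ with probability at most $e^{-t^2}$. So by stationarity,
\begin{equation}\label{torus}
(\E\times P)(\mathsf S_t\cap\mathcal B)=L^{-d}\,\E W(\mathcal B)+O(e^{-t^2}).
\end{equation}
Write $W(s)=W(\tau>t-s)$, so that $W(t)$ is the total mass. Let $q(s,y)$ be the probability that a Brownian motion started at $y$ avoids $K$ up to time $s$, and let $f$ be the offspring generating function. The killed heat kernel is symmetric, so for $0\le s\le t$,
\begin{align}
W(s)&=e^{-\beta(t-s)}\int_\T q(t-s,y)\,u(s,y)\,dy,\label{W}\\
W'(s)&=\beta e^{-\beta(t-s)}\int_\T q(t-s,y)f(u(s,y))\,dy\le\beta\,\bar u(s)W(s),\label{hazard}
\end{align}
where we used $f(u)\le u^2$. Let $s_0$ be any time with $\bar u(s_0)\le\frac12$. Then $\bar u(s_0+j)\le e^{-\beta j}$, and Gronwall's inequality gives
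\begin{equation}\label{gron}
W(t)\le3W(s_0),\qquad W(t)-W(s)\le e^{-\beta(s-s_0)}W(t)\quad\text{for all }s.
\end{equation}
By following a single line of descent and using the spectral theorem, we also have
\begin{equation}\label{spec}
W(s)\le L^de^{-\beta(t-s)-\cH}.
\end{equation}
In the other direction, $q(s,y)\ge e^{-\lambda s}\psi(y)/\max\psi$. Hence on $\cR$,
\begin{equation}\label{low}
q(s,y)\ge ce^{-\cH}\qquad\text{for }s\le t,\ |y-z|\le1.
\end{equation}

Put $\Xi=\cZ e^{-\beta(t-\theta)}$. The empty configuration has probability $e^{-vL^d}$ and can be ignored. We have $\Q(\rho^*>\rho)\le\cZ^{-1}L^de^{-c\rho^d}$ for large $\rho$, so $\Q[e^{C\rho^*}]\le e^{C'R}$. By \eqref{crude}, \eqref{gron}, \eqref{spec} and the Cauchy--Schwarz inequality,
\begin{equation}\label{irr}
\E[W(t);\cR^c]\le CL^de^{-\beta t}\cZ\,\Q[e^{C\rho^*};\cR^c]\le e^{-R}\,\Xi.
\end{equation}

\medskip\noindent{\bf Proof of Theorem~\ref{thm1}.}
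By Proposition~\ref{rigid}, with $\Q$-probability at least $\frac12$ the event $\cR$ holds and $B(z,R-C\log t)$ is free of traps. In that case $u(\theta-C'\log t,y)\ge\frac12$ for $|y-z|\le1$, by Lemma~\ref{exit}. So \eqref{W} and \eqref{low} give
\[\E W(t)\ge t^{-C}\,\Xi.\]
On the other hand, \eqref{spec} gives $\E W(\theta-j)\le L^de^{-\beta j}\Xi$.

On $\cR$ we have $\rho^*\le R+C(\sigma^*+\Lambda)$. By \eqref{crude} we may therefore take $s_0=\theta+C\sigma^*+C\log t$. Then \eqref{gron}, \eqref{spec} and Proposition~\ref{rigid}(ii) yield
\[\E[W(t)-W(\theta+j);\cR]\le t^Ce^{-\beta j}\,\Xi.\]
Take $j$ to be a large multiple of $\log t$, and use \eqref{irr} and \eqref{torus}. The last assertion of the theorem follows from Lemma~\ref{exit}. \qed

\medskip\noindent{\bf Proof of Theorem~\ref{thm2}.}
By Lemma~\ref{exit}, $\theta=s_t+O(1)$. By Proposition~\ref{rigid}(iii), the hypothesis of Lemma~\ref{wall}(b) holds with $\Q$-probability at least $\frac12$ when $C_3$ is large. So \eqref{W} and \eqref{low} give
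\begin{equation}\label{lower}
\E W(t)\ge\E W(\theta-C_4)\ge c\,\Xi.
\end{equation}
On $\cR$, the eigenfunction expansion and Proposition~\ref{rigid}(i) give, for $0\leq s\le CR$,
\begin{equation}\label{expand}
q(t-s,y)=e^{-\lambda(t-s)}\Big(\frac{\psi(y)}t\int\psi+O(e^{-cR^d})\Big)\le Ce^{-\cH}.
\end{equation}
Hence, by \eqref{W}, Lemma~\ref{wall}(a) and Proposition~\ref{rigid}(iii),
\[\E[W(\theta-j);\cR]\le Ce^{-\beta j}\,\Xi\ \Q[(j+\Gamma)^C;\cR]\le Ce^{-\beta j/2}\,\Xi.\]
Lemma~\ref{wall}(a) also allows the choice $s_0=\theta+C\Gamma$. With it, \eqref{gron}, \eqref{W} and \eqref{expand} give
\begin{equation}\label{upper}
W(t)\le Ce^{-\beta(t-\theta)-\cH+C\Gamma}\quad\text{on }\cR.
\end{equation}
Using \eqref{gron} once more,
\[\E[W(t)-W(\theta+j);\cR]\le Ce^{-\beta j}\,\Xi\ \Q[e^{C\Gamma};\cR]\le Ce^{-\beta j}\,\Xi.\]
Together with \eqref{lower}, \eqref{irr} and \eqref{torus}, these bounds prove the theorem. \qed

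\section{Corollaries: population size and survival probability}\label{cors}

In this section $d\ge3$ and $\sum k^2p_k<\infty$.

\begin{corollary}[Population size at all times]
We have
\[\lim_{k\to\infty}\limsup_{t\to\infty}\mathbf P_t\Big(\sup_{0\le s\le t}\big|\log|Z(s)|-\beta m(s-t+s_t)_+\big|>k\Big)=0.\]
In particular, $|Z(t)|$ equals $R_t^{(4-d)/4}\exp(\sqrt{\beta m/2}\,R_t)$ up to a factor that is tight in $(0,\infty)$.
\end{corollary}

\begin{proof}
Fix $j$ and put $s=\theta+j$. Let $\mathcal B_k$ be the event that $|\log|Z(t-s+s')|-\beta ms'|>k$ for some $s'\in[0,s]$. Let $\epsilon_k=P(\sup_{s'\ge0}|\log|Z(s')|-\beta ms'|>k)$. Since $e^{-\beta ms'}|Z(s')|$ has an almost surely positive and finite limit \cite[Chapter III]{AN}, we have $\epsilon_k\to0$. The Markov property at time $t-s$, \eqref{expand}, and the Cauchy--Schwarz inequality give, on $\cR$,
\[W(\{\tau>t-s\}\cap\mathcal B_k)\le Ce^{-\beta(t-s)-\cH}\,\epsilon_k^{1/2}\int_\T u(s,y)^{1/2}dy.\]
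By Lemma~\ref{wall}(a), Proposition~\ref{rigid}(iii), \eqref{irr} and \eqref{lower},
\[\mathbf P_t(\{\tau>t-s\}\cap\mathcal B_k)\le Ce^{\beta j}\epsilon_k^{1/2}+o(1).\]
Let $k\to\infty$ and then $j\to\infty$, using Theorem~\ref{thm2}.
\end{proof}

\begin{corollary}[Survival probability up to constants]
Let $\mathsf q_t$ be the annealed probability that a single Brownian particle avoids $K$ up to time $t$. Then, as $t\to\infty$,
\[(\E\times P)(\mathsf S_t)\asymp\mathsf q_t\;R_t^{-d-(d-4)/(4m)}\exp\Big(-\beta t+\sqrt{\frac\beta{2m}}\,R_t\Big).\]
\end{corollary}

\begin{proof}
By \eqref{torus}, \eqref{irr}, \eqref{lower} and \eqref{upper}, the left side is of order $L^{-d}\cZ e^{-\beta(t-s_t)}$. By \eqref{expand}, $\int_\T q(t,y)\,dy\asymp R^de^{-\cH}$ on $\cR$, and this integral is always at most $L^de^{-\cH}$. As in \eqref{torus}, it follows that $\mathsf q_t\asymp L^{-d}R^d\cZ$. Now insert the value of $s_t$.
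\end{proof}

\end{document}
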